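\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\Iw}{\mathfrak{I}}
\newcommand{\Rad}{\mathfrak{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ee}{\mathbf{e}}
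\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{An almost quadratic bound for Serre's open image theorem over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and $E/K$ an elliptic curve without complex multiplication, of stable Faltings height $h$. We show that the image of the adelic Galois representation of $E$ has index at most $h^{2+o(1)}$ in $\GL_2(\Zhat)$, a bound that was previously known only for $K=\Q$. If only the degree of $K$ is fixed we obtain the exponent $3+o(1)$. All the estimates are effective. The proof compares the Galois image with the ring it generates, using the ramification of the torsion fields.
\end{abstract}

\maketitle

{\small\noindent\textbf{Keywords}: elliptic curves, open image theorem, period theorem, ramification groups}

\section{Introduction}\label{sec:Intro}

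Let $K$ be a number field of degree $d$ and let $E/K$ be an elliptic curve with $\operatorname{End}_{\overline K}(E)=\Z$. We write $\Gamma_F$ for the absolute Galois group of a field $F$. The Tate modules $T_\ell(E)$ give representations $\rho_\ell:\Gamma_K\to\GL_2(\Z_\ell)$, whose product is the adelic representation
\[
\rho_\infty:\Gamma_K\to\GL_2(\Zhat).
\]
Serre \cite{Serre72} proved that the index
\[
I(E/K)=\big[\GL_2(\Zhat):\rho_\infty(\Gamma_K)\big]
\]
is finite. We are concerned with its growth in terms of the stable Faltings height $h(E)$.

Zywina \cite{Zywina} proved a polynomial bound for $K=\Q$. Lombardo \cite[Theorem 1.1]{Lombardo} treated all number fields and showed that
\[
I(E/K)<\exp(10^{21483})\cdot\big(d\cdot\max\{1,h(E),\log d\}^2\big)^{2.4\cdot10^{10}}.
\]
He also observed that sharper isogeny estimates of Gaudron and R\'emond bring the exponent of the height down to $12395$. Chen \cite{Chen} has recently replaced $2.4\cdot 10^{10}$ by $516097$ in the displayed bound. Much more is known over $\Q$, where Furio \cite{Furio} obtained $h(E)^{3+o(1)}$ and Bisatt, Furio and Lombardo \cite[Theorem 1.2]{BFL} obtained $h(E)^{2+o(1)}$. We prove that this last bound holds over every number field.

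\begin{theorem}\label{thm:Main}
Let $E/K$ be an elliptic curve without complex multiplication over a number field of degree $d$, and set $H=\max\{h(E),16\}$. The following hold, with effectively computable constants.
\begin{enumerate}[leftmargin=*]
\item There is a constant $\gamma_1$, depending only on $K$, such that
\[
I(E/K)\le H^{2+\gamma_1/\log\log H}.
\]
\item There are constants $\gamma_2$ and $\ell_0$, depending only on $d$, such that
\[
I(E/K)\le H^{3+\gamma_2/\log\log H},
\]
and such that $3$ can be replaced by $2$ if $E$ has no $K$-rational isogeny of prime degree larger than $\ell_0$, or if $j(E)$ fails to be integral at some place above $2$ or $3$.
\item There is an absolute constant $\gamma_3$ such that $I(E/K)\le d\cdot(dH)^{4+\gamma_3/\log\log(dH)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main statements are (1) and (2). Part (3) is a by-product of the first steps of the proof, and we record it because it keeps a polynomial dependence on $d$. We have not computed numerical values for the constants.

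One expects $I(E/K)$ to be bounded in terms of $d$ alone, and this follows from the weak Bombieri--Lang conjecture \cite{Turcas}. We do not prove such a bound. The exponent $2$ is the limit of what the known height estimates for a single prime allow. Indeed, the normalizer of a nonsplit Cartan subgroup of $\GL_2(\F_\ell)$ has index $\ell(\ell-1)/2$, so a smaller exponent in (1), even for $K=\Q$, would give a power saving in the bound $\ell=O(H)$ of \cite{LeFourn,Furio} for the primes at which this image occurs. Remark \ref{rmk:Obstruction} explains why we do not reach the exponent $2$ in all cases of (2).
\end{remark}

As in \cite{Lombardo}, the theorem bounds from below the degree of a torsion point.

\begin{corollary}\label{cor:Torsion}
With the notation of theorem \ref{thm:Main}, every point $x\in E(\overline K)$ of finite order $N$ satisfies
\[
[K(x):K]\ge\zeta(2)^{-1}\,H^{-2-\gamma_1/\log\log H}\,N^2 .
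\]
\end{corollary}

Let us describe the method and compare it with earlier work. The proofs over $\Q$ use Mazur's isogeny theorem and other results on rational points of modular curves. Like \cite{Lombardo}, we use none of these, and we start from the transcendence method of Masser and W\"ustholz \cite{MW}. Instead of looking for principal congruence subgroups in the Galois image, however, we compare its index with the index $D$ in $\M_2(\Zhat)$ of the ring it generates over a small extension of $K$. The period theorem gives $D\le H^{2+o(1)}$. Commutators alone produce a subgroup of $\SL_2(\Zhat)$ of index about $D^2$, which leads to the exponent $4$. Group theory cannot do better, as one sees from the examples in the subsection `Optimality' of \cite[\S4]{Lombardo}.

To pass from $D^2$ to $D$ we find further elements in the inertia groups. At the small primes, and at most primes with reducible image, class field theory shows that the inertia groups above $\ell$ cannot all act in the same way. The exceptions are the primes of `type 2' in Momose's classification \cite{Momose}. We do not exclude these primes. Instead we show that over a fixed field they cause no loss, by different arguments according to whether $j(E)$ is integral or not. At the primes with nonsplit Cartan image we need the following local result. Over $\Q_\ell$ the corresponding problem was solved in \cite{BFL} by $\ell$-adic Hodge theory; our proof uses only the ramification filtration.

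\begin{theorem}\label{thm:Local}
Let $F/\Q_\ell$ be a finite extension with ramification index less than $\ell-1$, and let $E/F$ be an elliptic curve with good supersingular reduction. Suppose that $F(E[\ell])/F$ is tamely ramified, and let $t$ generate the image of inertia in $\GL_2(\F_\ell)$. Then the image of wild inertia in $\GL_2(\Z/\ell^2\Z)$ contains $1+\ell\,\F_\ell[t]$.
\end{theorem}

Section \ref{sec:Isogeny} contains the height estimates and section \ref{sec:Groups} the group theory. In section \ref{sec:Local} we study supersingular curves over local fields and prove theorem \ref{thm:Local}. Section \ref{sec:Galois} reduces the adelic problem to questions about single primes, which are answered in section \ref{sec:Small} for the small primes and in section \ref{sec:Large} for the large ones. The proof of theorem \ref{thm:Main} is completed in section \ref{sec:Finale}.

\section{Preliminaries on isogeny bounds}\label{sec:Isogeny}

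\noindent\textbf{Notation.} We write $X\ll Y$ if $X\le cY$ for an effectively computable absolute constant $c$. We denote by $v_\ell$ and $|\cdot|_\ell$ the usual valuation and absolute value of $\Q_\ell$, and by $\chi_\ell=\det\rho_\ell$ the cyclotomic character. We set $T=\prod_\ell T_\ell(E)$ and, for a finite extension $F$ of $K$,
\[
B(F)=[F:\Q]\max\{H,\log[F:\Q]\}.
\]

\begin{definition}
An \textbf{$F$-order} is an open subring $R=\prod_\ell R_\ell$ of $\operatorname{End}(T)=\M_2(\Zhat)$ that contains $\rho_\infty(\Gamma_F)$.
\end{definition}

We use the following standard facts. A Galois-stable sublattice of index $k$ in the Tate module of an abelian variety corresponds to an isogeny of degree $k$, and such an isogeny changes the Faltings height by at most $\frac12\log k$. The Weil height of $j(E)$ is $\ll\max\{1,h(E)\}$ \cite[Proposition 2.1]{Silverman}. Finally, for $x\ge1$,
\begin{equation}\label{eq:Absorb}
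x\ll[F:\Q]\,(H+\log[F:\Q]+\log x)\quad\Longrightarrow\quad x\ll B(F).
\end{equation}

\begin{theorem}[{Gaudron--R\'emond \cite[Th\'eor\`eme 1.3]{GR14}}]\label{thm:Period}
Let $(A,\mathcal L)$ be a polarized abelian variety of dimension $g$ over a number field $F\subset\mathbb C$. Let $\omega$ be a period of $A$ that is not tangent to any proper abelian subvariety of $A_{\mathbb C}$, and let $\|\cdot\|$ be the norm given by the Riemann form of $\mathcal L$. Then
\[
(\deg_{\mathcal L}A)^{1/g}\le195\,g^{2g+9}\,[F:\Q]\,\|\omega\|^2\max\big\{1,h(A),\log([F:\Q]\|\omega\|^2)\big\}.
\]
\end{theorem}

The next proposition follows the approach used in \cite{LeFourn,Furio} for Borel and Cartan level structures; see also \cite{GR23}. The index of the ring generated by the Galois image is bounded by means of isogenies of $E^2$ in \cite[Proposition 2.2]{Chen}.

\begin{proposition}\label{prop:Order}
Every $F$-order $R$ satisfies $[\M_2(\Zhat):R]\ll B(F)^2$.
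\end{proposition}

\begin{proof}
Let $D$ be the index. Embed $F$ in $\mathbb C$ and write $E(\mathbb C)=\mathbb C/(\Z\omega_1+\Z\omega_2)$, with $\tau=\omega_2/\omega_1$ in the standard fundamental domain. Put $y=\operatorname{Im}\tau$, so that $\sqrt3/2\le y\ll\log(2+|j(\tau)|)\ll[F:\Q]H$.

The map $f\mapsto(f\omega_1,f\omega_2)$ identifies $\operatorname{End}(T)$, with Galois acting by left multiplication, with the Tate module of $E^2$. Thus $R$ is the Tate module of an abelian surface $A/F$ with an isogeny $A\to E^2$ of degree $D$. Since $1\in R$, the vector $\omega=(\omega_1,\omega_2)$ is a period of $A$. It is not tangent to a proper abelian subvariety: as $E$ has no complex multiplication, the elliptic curves in $E^2$ have tangent lines of rational slope.

Let $\mathcal L$ be the pullback to $A$ of $\mathcal L_0^{a}\boxtimes\mathcal L_0$, where $\mathcal L_0$ is the principal polarization of $E$ and $a=\lceil y^2\rceil$. Then
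\[
\deg_{\mathcal L}A=2aD\ge y^2D,\qquad\|\omega\|^2=\frac{a+|\tau|^2}{y}\le4y,\qquad h(A)\le2H+\tfrac12\log D.
\]
Theorem \ref{thm:Period} gives $\sqrt D\ll[F:\Q](H+\log[F:\Q]+\log D)$, and we conclude by \eqref{eq:Absorb}.
\end{proof}

A place of multiplicative reduction gives finer information. We will use the identity
\begin{equation}\label{eq:TwoGenerators}
\det(1,x,y,xy)=\pm\det(xy-yx)
\end{equation}
for $2\times2$ matrices $x,y$, where the left-hand side is computed in the standard basis $(E_{ij})$ of $\M_2$.

Let $R$ be an $F$-order and let $w$ be a place of $F$ at which $E$ has split multiplicative reduction. We identify $w$ with its normalized valuation and fix an extension of it to $\overline K$. Tate's uniformization gives an exact sequence
\[
0\to\Zhat\,\ee_1\to T\xrightarrow{\ \xi\ }\Zhat\to0,
\]
in which the decomposition group acts on $\ee_1$ by the cyclotomic character and trivially on the quotient. Define a positive integer $n$ and a nilpotent endomorphism $\nu$ of $T$ by
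\[
n=-w(j(E))\cdot[T:R\ee_1],\qquad\nu(x)=-w(j(E))\,\xi(x)\,\ee_1 .
\]
Then $\tr(\nu R)=n\Zhat$. If $w\nmid\ell$, the image under $\rho_\ell$ of the inertia group at $w$ is $1+\Z_\ell\nu$.

\begin{lemma}\label{lemma:Tate}
Let $n_\ell$ be the $\ell$-part of $n$.
\begin{enumerate}[leftmargin=*]
\item We have $n\ll B(F)$.
\item If $w\nmid\ell$, then $[\M_2(\Z_\ell):R_\ell]\le n_\ell^2$.
\item If $\sigma$ is in the decomposition group at $w$ and $z=\chi_\ell(\sigma)-1\ne0$, then $[\M_2(\Z_\ell):R_\ell]\le|z|_\ell^{-6}\,n_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T'\subset T\otimes\Q$ be a $\Gamma_F$-stable lattice and $E'/F$ the corresponding curve. Write $T'\cap\ker\xi=x\Zhat\ee_1$ and $\xi(T')=y\Zhat$ with $x,y\in\Q_{>0}$. Comparing Tate parameters gives
\begin{equation}\label{eq:TateParameter}
w(j(E'))=w(j(E))\cdot y/x .
\end{equation}

(1) For $T'=R\ee_1$ we get $w(j(E'))=-n$, and $h(E')\le H+\frac12\log n$. The Weil height of $j(E')$ is at least $n\log2/[F:\Q]$, so \eqref{eq:Absorb} applies.

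(2) We have $\nu\in R_\ell$. Choose $r\in R_\ell$ with $\tr(\nu r)=n$. Since $\det(\nu r-r\nu)=-\tr(\nu r)^2$, the claim follows from \eqref{eq:TwoGenerators}.

(3) Choose $\ee_2\in T_\ell(E)\otimes\Q$ fixed by $\sigma$, with $\xi(\ee_2)=1$. In the basis $(\ee_1,\ee_2)$ the ring $R_\ell$ contains $\rho_\ell(\sigma)-1=zE_{11}$, and hence $zE_{22}$. Let $b\Z_\ell$ and $c\Z_\ell$ be the sets of upper-right and lower-left entries of elements of $R_\ell$. Then $R_\ell$ also contains $z^2bE_{12}$ and $z^2cE_{21}$. Conjugation preserves volumes, so $[\M_2(\Z_\ell):R_\ell]\le|z^6bc|_\ell^{-1}$.

We have $c\Z_\ell=\xi(R_\ell\ee_1)$, so $v_\ell(n)=v_\ell(c)+v_\ell(w(j(E)))$. Now take a stable lattice $T'$ with $\ell$-component $R_\ell\ee_2$. It has $v_\ell(y)\le0$ and $v_\ell(x)\ge v_\ell(b)$. As \eqref{eq:TateParameter} is an integer, $v_\ell(b)\le v_\ell(w(j(E)))$. Therefore $v_\ell(bc)\le v_\ell(n)$.
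\end{proof}

\section{Group theory for $\GL_2(\Z_\ell)$}\label{sec:Groups}

\noindent\textbf{Notation.} We set $\ell^*=\ell$ for odd $\ell$ and $\ell^*=4$ for $\ell=2$. For a matrix $g$ we put $\tau(g)=\frac12\tr g$ and $\Theta(g)=g-\tau(g)$, so that $\Theta(g)^2$ is the scalar $\tau(g)^2-\det g$. For a group $G$ we write $\langle G\rangle$ for its $\Z_\ell$-span and, as in \cite{Pink,Lombardo}, $L(G)$ for the $\Z_\ell$-span of $\Theta(G)$. The bracket $[x,y]$ always means $xy-yx$.

We let $\Iw\subset\M_2(\Z_\ell)$ be the ring of matrices that are upper triangular modulo $\ell$, and $\Rad$ the ideal of those that are strictly upper triangular modulo $\ell$. Then $\Rad^2=\ell\Iw$. We say that $x\in\Rad^{2i+1}$ has \emph{leading coordinates} $(b,c)\in\F_\ell^2$ if $x\equiv\ell^i\mat0b{\ell c}0\pmod{\Rad^{2i+2}}$.

\smallskip

For invertible $g,h$, put $z=[g,h]$ and $w=(hg)^{-1}$. The commutator $ghg^{-1}h^{-1}=1+zw$ has determinant $1$, so its inverse is its adjugate $1-(\tr w-w)z$. It follows that
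\begin{equation}\label{eq:Commutator}
\Theta(ghg^{-1}h^{-1})=\tau(w)z-\tfrac12[w,z].
\end{equation}

\subsection{The index of a pro-$\ell$ group}
For odd $\ell$ the following lemma is a variant of results of Pink \cite{Pink}.

\begin{lemma}\label{lemma:Volume}
Let $V$ be a closed pro-$\ell$ subgroup of $\SL_2(\Z_\ell)$, trivial modulo $\ell^*$ if $\ell\le3$. Then
\[
[\SL_2(\Z_\ell):V]\le|64|_\ell^{-1}\,[\slie_2(\Z_\ell):L(V)].
\]
\end{lemma}

\begin{proof}
Write $L=L(V)$. After a change of basis we have $V\subseteq1+\Rad$, $L\subseteq\Rad$, and $\tau\equiv1\pmod\ell$ on $V$. If $\ell\le3$ we even have $L\subseteq\ell^*\slie_2(\Z_\ell)$; for $\ell=2$ this is because $\tau\equiv1\pmod8$ on $V$. For $s,t\in V$ with $x=\Theta(s)$ and $y=\Theta(t)$, expanding $st$ and $(\tau(t)+y)^\ell$ gives
\begin{equation}\label{eq:Product}
\Theta(st)=\tau(t)x+\tau(s)y+\tfrac12[x,y],\qquad\Theta(t^\ell)\in(\ell+\ell^2\Z_\ell)\,y .
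\end{equation}
In particular $\frac12[L,L]\subseteq L$. Define $L_1=2L$ and $L_{i+1}=\ell L_i+\frac12[L_1,L_i]$. These modules decrease, and they tend to $0$: for odd $\ell$ we have $L_i\subseteq\Rad^i$, and for $\ell=2$ we have $L_i=2^iL$. We claim that
\begin{equation}\label{eq:Additive}
\Theta(st)\equiv x+y\pmod{L_{i+1}}\qquad\text{if }x\in L_1,\ y\in L_i .
\end{equation}
By \eqref{eq:Product} we only need to show that $(\tau(t)-1)x=y^2x/(\tau(t)+1)$ lies in $L_{i+1}$. For $\ell=2$ this holds because $2^{2i+4}$ divides $y^2$. For odd $\ell$ it follows from $4y^2x=[y,[y,x]]+2\tr(xy)y$, since $\ell\mid\tr(xy)$.

Thus $V_i=\{s\in V:\Theta(s)\in L_i\}$ is a group and $\Theta$ induces a homomorphism $V_i\to L_i/L_{i+1}$. We show by induction that it is onto. For $i=1$, the elements $\Theta(s^2)=2\tau(s)\Theta(s)$ span $L_1$. Next let $s\in V$ and $t\in V_i$. Then $\Theta(t^\ell)\equiv\ell y\pmod{L_{i+2}}$, and for odd $\ell$ formula \eqref{eq:Commutator} gives $\Theta(sts^{-1}t^{-1})\equiv[x,y]\pmod{L_{i+2}}$. By the induction hypothesis these classes span $L_{i+1}/L_{i+2}$.

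By successive approximation using \eqref{eq:Additive}, and by compactness, $\Theta(V)\supseteq2L$. The class of $s$ modulo $2\ell^k$ determines $\Theta(s)$ modulo $\ell^k$. So $V$ has at least $\ell^{3k}/[\slie_2(\Z_\ell):2L]$ classes modulo $2\ell^k$, while $\SL_2(\Z_\ell)$ has at most $|8|_\ell^{-1}\ell^{3k}$. Letting $k$ tend to infinity proves the lemma.
\end{proof}

\subsection{Comparing a group with its span}

\begin{definition}
An open subgroup $G$ of $\GL_2(\Z_\ell)$ is \textbf{admissible} if either $\ell\le5$ and $G$ is trivial modulo $\ell^*$, or $\ell\ge7$ and the reduction of $G$ modulo $\ell$ lies in a Borel or a Cartan subgroup.
\end{definition}

An admissible group has a normal pro-$\ell$ Sylow subgroup $N(G)$, and $G/N(G)$ is abelian of order dividing $(\ell-1)^2$ or $\ell^2-1$. The reduction of $G$ is triangular over $\F_{\ell^2}$. We call $\lambda_1,\lambda_2$ its diagonal characters, in some order, and put $\psi=\lambda_1/\lambda_2$. Finally we set $G^+=\ker\psi$ if $\psi$ has order $2$, and $G^+=G$ otherwise.

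\begin{theorem}\label{thm:Groups}
Let $G$ be admissible and put $R=\langle G^+\rangle$ and $D=[\M_2(\Z_\ell):R]$. Let $V$ be a closed subgroup of $N(G)\cap\SL_2(\Z_\ell)$ that contains all the commutators of $G$.
\begin{enumerate}[leftmargin=*]
\item We have $[\SL_2(\Z_\ell):V]\ll D^2$.
\item For every $s\in V$ with $\tr s\neq\pm2$ we have $[\SL_2(\Z_\ell):V]\ll|\tr(s)^2-4|_\ell^{-1}\,D$.
\item If $t\in G^+$ and $s\in V$ satisfy $\psi(t)\ne1$ and $v_\ell(\tr(\Theta(t)s))\le1$, then $[\SL_2(\Z_\ell):V]\le\ell D$.
\end{enumerate}
\end{theorem}

\begin{proof}
By lemma \ref{lemma:Volume} it is enough to bound the index of $L=L(V)$. We first show that
\begin{equation}\label{eq:Brackets}
16\,[R,R]\subseteq L .
\end{equation}
Let $U$ be the set of $w\in G^+$ for which $\tau(w)$ is a unit. We check that $U$ spans $R$. If $g\in G^+\setminus U$, then $\ell\ge7$ and $\psi(g)=-1$, so there is $t\in G^+$ with $\psi(t)\ne\pm1$. The elements $t$, $gt$ and $gt^{-1}$ lie in $U$, and $\tr(t)g=gt+\det(t)gt^{-1}$.

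Fix $w\in U$ and let $\alpha$ be the operator $x\mapsto\frac12[w,x]$. Since $V$ is normal in $G$, the identity $\det(w)(wxw^{-1}-w^{-1}xw)=\tr(w)[w,x]$ shows that $4\alpha$ preserves $L$. From $\alpha^3=\Theta(w)^2\alpha$ we get
\[
\big(\alpha^2+\tau(w)\alpha+\det w\big)\big(\tau(w)-\alpha\big)=\tau(w)\det w .
\]
For $g\in G^+$ put $z=[g,w^{-1}g^{-1}]$. By \eqref{eq:Commutator} we have $(\tau(w)-\alpha)z\in L$, and therefore $16z\in L$. As $w$ runs over $U$ the elements $w^{-1}g^{-1}$ span $R$, which proves \eqref{eq:Brackets}.

(1) The bracket induces an isomorphism $\bigwedge^2(\M_2(\Z_\ell)/\Z_\ell)\to\slie_2(\Z_\ell)$. The module $R/\Z_\ell$ has rank $3$ and index $D$, so $[R,R]$ has index $D^2$ in $\slie_2(\Z_\ell)$.

(2) The lattice $\Theta(R)$ has index $D$ in $\Theta(\M_2(\Z_\ell))$, and the latter contains $\slie_2(\Z_\ell)$. Choose a basis $r_1,r_2,r_3$ of $\Theta(R)$ with $\Theta(s)=\ell^ir_1$ for some $i\ge0$. The map $x\mapsto[r_1,x]$ has determinant $-4r_1^2$ on $\slie_2(\Q_\ell)/\Q_\ell r_1$. Hence $\Theta(s)$, $[r_1,r_2]$ and $[r_1,r_3]$ span a lattice of index $|4\ell^ir_1^2|_\ell^{-1}D$ in $\Theta(\M_2(\Z_\ell))$. Since $4\ell^{2i}r_1^2=\tr(s)^2-4$, we conclude by \eqref{eq:Brackets}.

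(3) Here $\ell$ is odd and $\iota=\Theta(t)$ has unit square. So $\slie_2(\Z_\ell)=\Z_\ell\iota\oplus\iota^\perp$, where $\iota^\perp$ is the orthogonal complement for the trace form. The component of a matrix $r$ in $\iota^\perp$ is $[\iota,[\iota,r]]/4\iota^2$. It follows that $R=\Z_\ell\oplus\Z_\ell\iota\oplus R^\perp$, where $R^\perp$ has index $D$ in $\iota^\perp$ and lies in $[R,R]\subseteq L$. The coefficient of $\iota$ in $\Theta(s)\in R\cap L$ has valuation at most $1$, so $L\supseteq\ell\Z_\ell\iota\oplus R^\perp$.
\end{proof}

\section{Inertia at the supersingular places}\label{sec:Local}

In this section $F$ is a finite extension of $\Q_\ell$ with ramification index $e_F$, and $E/F$ has good supersingular reduction. We write $J$ and $J_1$ for the images under $\rho_\ell$ of inertia and wild inertia. We normalize the valuation $v$ of $\overline F$ by $v(\ell)=1$. For a point $P$ of $\ell$-power order, $X(P)$ is its coordinate in the formal group and $v(P)=v(X(P))$. In the series $[\ell](X)=\ell X+\cdots$ the coefficient of $X^{\ell^2}$ is a unit, and the earlier coefficients have valuation at least $1/e_F$.

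\begin{lemma}\label{lemma:Orbits}
\begin{enumerate}[leftmargin=*]
\item The $J$-orbit of a point of order $\ell^k$ has at least $\ell^{2(k-1-e_F)}/e_F$ elements.
\item The reduction of $J$ modulo $\ell$ has order at least $(\ell^2-1)/e_F$. If $e_F<\ell-1$ and $J_1$ acts trivially on $E[\ell]$, then $J$ acts irreducibly on $E[\ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The size of the orbit of $P\neq0$ is the ramification index of $F(P)/F$, so it is at least $1/(e_Fv(P))$. The valuations of the nonzero points of $E[\ell]$ add up to $1$. This gives the first claim of (2). The second follows, since a reducible cyclic subgroup of $\GL_2(\F_\ell)$ of order prime to $\ell$ has order dividing $\ell-1$.

For (1), note that $v(\ell P)\ge\min\{v(P)+1/e_F,\ell^2v(P)\}$. In the increasing sequence $v(P),\dots,v(\ell^{k-1}P)\le1$, at most $e_F$ steps have length $\ge1/e_F$. Each of the others multiplies the valuation by at least $\ell^2$. Hence $v(P)\le\ell^{-2(k-1-e_F)}$.
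\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Local}]
Let $F_0$ be the completion of the maximal unramified extension of $F$, and put $F_i=F_0(E[\ell^i])$. The absolute ramification index $e'$ of $F_1$ is prime to $\ell$. We identify the abelian group $W=\Gal(F_2/F_1)$ with a subspace of $\M_2(\F_\ell)$ by means of $1+\ell A\mapsto A$.

We use the following observation. Let $F_1\subsetneq M\subseteq F_2$, and suppose that some $x\in M$ has normalized valuation prime to $\ell$ and satisfies $v(\sigma x/x-1)=1/[M:F_1]$ for all $\sigma\ne1$ in $\Gal(M/F_1)$. Then $M$ has a uniformizer $\pi\in x^aF_1^\times$ with $\ell\nmid a$, and $\sigma\pi/\pi-1$ has normalized valuation $e'$. So the ramification filtration of $M/F_1$ has a single jump, at $e'$, in both numberings. This applies to $M=F_1(\zeta_{\ell^2})$ and $x=\zeta_{\ell^2}-1$.

It also applies to $M=F_1(P)$ and $x=X(P)$, for any point $P$ of order $\ell^2$. Indeed, $J$ acts irreducibly on $E[\ell]$ by lemma \ref{lemma:Orbits}, so all the nonzero points of $E[\ell]$ have the same valuation $1/(\ell^2-1)$. This is less than $1/e_F$, so the shape of $[\ell](X)$ forces $v(P)=1/(\ell^2(\ell^2-1))$. The conjugates of $P$ over $F_1$ lie in $P+E[\ell]$. Hence $[M:F_1]=\ell^2$, and $x$ has normalized valuation $e'/(\ell^2-1)$. For $\sigma\ne1$ we have $v(\sigma x-x)=v(\sigma P-P)=1/(\ell^2-1)$, that is, $v(\sigma x/x-1)=1/\ell^2$.

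The field $F_2$ is the compositum of the $F_1(P)$, and the upper numbering is compatible with quotients. Therefore $Z=W^{e'}$ is the last nontrivial ramification group of $F_2/F_1$, and so also of $F_2/F_0$. It maps onto $\Gal(F_1(P)/F_1)$, so $\dim Z\ge2$. It also maps onto $\Gal(F_1(\zeta_{\ell^2})/F_1)$, so the trace does not vanish on $Z$.

By \cite[IV, \S2, Propositions 7 and 9]{LocalFields}, the group $Z$ embeds in $\overline{\F}_\ell$ in such a way that conjugation by $t$ becomes multiplication by a scalar. If this scalar were not $1$, the map $A\mapsto tAt^{-1}-A$ would be a bijection of $Z$, and the trace would vanish on $Z$. So $Z$ lies in the centralizer $\F_\ell[t]$ of $t$, and equals it by dimension.
\end{proof}

\begin{corollary}\label{cor:Nonsplit}
Under the hypotheses of theorem \ref{thm:Local}, there is $s\in J_1\cap\SL_2(\Z_\ell)$ with $s\equiv1+\ell\,\Theta(t)\pmod{\ell^2}$.
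\end{corollary}

\begin{proof}
The theorem gives such an element of $J_1$, with determinant in $1+\ell^2\Z_\ell$. Since $\det J_1=1+\ell\Z_\ell$, we can correct the determinant by the $\ell$-th power of an element of $J_1$. This power is trivial modulo $\ell^2$.
\end{proof}

\begin{lemma}\label{lemma:Reducible}
Suppose that $e_F<\ell-1$ and that $\rho_\ell(\Gamma_F)$ lies in an open subring $R$ of $\Iw$.
\begin{enumerate}[leftmargin=*]
\item There is $g_0\in J_1\cap(1+\ell R)$ with $\det g_0=1+\ell$.
\item There is $s\in J_1\cap\SL_2(\Z_\ell)$ such that both leading coordinates of $s-1\in\Rad$ are nonzero. In particular $v_\ell(\tr(s)^2-4)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Galois module $R/\ell R$ is a subquotient of $E[\ell^k]^2$ for some $k$. So it comes from a finite flat group scheme over $\mathcal O_F$ that is killed by $\ell$. Fontaine's theorem \cite[Th\'eor\`eme A]{Fontaine} says that $\Gamma_F^u$ acts trivially on such a module for $u>e_F+e_F/(\ell-1)-1$, in the upper numbering of \cite{LocalFields}. We may take $u=e_F$, so that $\rho_\ell(\Gamma_F^{e_F})\subseteq1+\ell R$. As $F/\Q_\ell$ is tame, $\Gamma_F^{e_F}=\Gamma_{\Q_\ell}^1$, and $\chi_\ell$ maps this group onto $1+\ell\Z_\ell$.

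(2) The leading coordinates of $g-1$ define homomorphisms $b,c:J_1\to\F_\ell$. They describe the action of $J_1$ on the $\ell$-torsion of $E$ and of an $\ell$-isogenous curve. Both actions of $J$ are reducible, so $b$ and $c$ are nonzero by lemma \ref{lemma:Orbits}(2). They vanish on $g_0$, so they remain nonzero on $J_1\cap\SL_2(\Z_\ell)$. A group is not the union of two proper subgroups, so there is $s$ in this group with $b(s)c(s)\ne0$. Finally, $2-\tr s=\det(s-1)\equiv-\ell\,b(s)c(s)\pmod{\ell^2}$.
\end{proof}

\section{Application to Galois groups}\label{sec:Galois}

We return to the curve $E/K$ of theorem \ref{thm:Main}. Fix a positive multiple $m$ of $120$. We will take $m=120$, except in the proof of theorem \ref{thm:Main}(1).

Let $\PP$ be the finite set formed by $2,3,5$ and the primes $\ell$ for which the image of $\Gamma_K$ in $\GL_2(\F_\ell)$ does not contain $\SL_2(\F_\ell)$. For $\ell\in\PP$ with $\ell\ge7$, we use Dickson's classification \cite[\S2]{Serre72} to define a Galois extension $K_\ell\subseteq K(E[\ell])$ of $K$.
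\begin{itemize}[leftmargin=*]
\item If $E[\ell]$ is reducible over $K$, let $\psi_\ell$ be the ratio of its two diagonal characters. We take for $K_\ell$ the field cut out by $\psi_\ell$ if $\psi_\ell^m=1$, and $K$ itself otherwise.
\item If $E[\ell]$ is irreducible and the image normalizes a Cartan subgroup, $K_\ell$ is the extension of degree at most $2$ fixed by the inverse image of this Cartan subgroup.
\item In the remaining case $K_\ell$ is cut out by the projective representation, whose image is $A_4$, $S_4$ or $A_5$.
\end{itemize}
Let $K'$ be the compositum of $K(E[60])$ and the $K_\ell$. The group $\GL_2(\Z/60\Z)$ has exponent $120$, so $\Gal(K'/K)$ has exponent dividing $m$, and $[K':K]\ll m^{|\PP|}$.

\smallskip

\noindent\textbf{Notation.} We put $G=\rho_\infty(\Gamma_{K'})$, $S=G\cap\SL_2(\Zhat)$ and $G_\ell=\rho_\ell(\Gamma_{K'})$. We regard each $\GL_2(\Z_\ell)$ as a subgroup of $\GL_2(\Zhat)$, and write $x_\ell$ for the components of $x\in\GL_2(\Zhat)$. For $\ell\in\PP$ the group $G_\ell$ is admissible. We write $\psi_\ell$ for its character $\psi$ and set
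\[
N_\ell=N(G_\ell),\qquad V_\ell=S\cap N_\ell,\qquad R_\ell=\langle G_\ell^+\rangle,\qquad D_\ell=[\M_2(\Z_\ell):R_\ell],\qquad D=\prod_{\ell\in\PP}D_\ell .
\]
For $\ell\notin\PP$ we set $R_\ell=\M_2(\Z_\ell)$. The groups $G_\ell^+$ define a multiquadratic extension $K''/K'$ of degree at most $2^{|\PP|}$, and $R=\prod_\ell R_\ell$ is a $K''$-order of index $D$. We write $X\lesssim Y$ if $X\le C^{|\PP|}Y$ for an effectively computable $C$ that depends only on $d$ and $m$. Finally we put $e=m\cdot d!$.

\smallskip

Over any extension of $K(E[60])$ the curve $E$ has good or split multiplicative reduction at every finite place. Hence an inertia group above $\ell$ acts unipotently on $T_q(E)$ for $q\ne\ell$. Its wild subgroup acts trivially, and so does the whole group if the reduction is good. For a place $v\mid\ell$ of $K'$, with inertia group $I_v$, we have
\begin{equation}\label{eq:Cyclotomic}
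\chi_\ell(I_v)\supseteq(\Z_\ell^\times)^e ,
\end{equation}
because the corresponding subgroup over $K$ has index at most $d$ and $\Gal(K'/K)$ is killed by $m$. If $\ell\nmid m$, then $K'/K$ has cyclic inertia at $v$, so the absolute ramification index of $v$ divides $e$.

\begin{proposition}\label{prop:Size}
We have $|\PP|\le c(m)\log(dH)/\log\log(dH)$ for an effective constant $c(m)$. Moreover $B(K'')\lesssim H$ and $D\lesssim H^2$.
\end{proposition}

\begin{proof}
Every $\ell\in\PP$ divides $D_\ell$, and $[K'':\Q]\ll d(2m)^{|\PP|}$. By proposition \ref{prop:Order},
\[
|\PP|!\le D\ll B(K'')^2\ll(2m)^{4|\PP|}(dH)^4 .
\]
The first claim follows from Stirling's formula. The others follow from the definition of $B(K'')$ and the same proposition.
\end{proof}

In particular, an estimate $I(E/K)\lesssim H^a$ implies $I(E/K)\le H^{a+\gamma/\log\log H}$ for an effective $\gamma=\gamma(d,m)$.

\begin{proposition}\label{prop:Product}
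\begin{enumerate}[leftmargin=*]
\item For $q\notin\PP$ the group $S$ contains $\SL_2(\Z_q)$.
\item Let $x\in G$ satisfy $x_\ell\in N_\ell$ for all $\ell\in\PP$ and $\det x_q=1$ for all $q\notin\PP$. Then each component $x_\ell$ lies in $G$. In particular, $V_\ell$ contains all the commutators of $G_\ell$.
\item If $\overline S$ denotes the image of $S$ in $\prod_{\ell\in\PP}G_\ell/N_\ell$, then
\[
I(E/K)\le d\,[\SL_2(\Zhat):S]=\frac{d}{|\overline S|}\prod_{\ell\in\PP}[\SL_2(\Z_\ell):V_\ell].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is Serre's argument \cite[IV, \S3.4]{Serre68}. Let $\Delta$ be the intersection of $\Gamma_{K'}$ with the kernels of the $\rho_\ell$ for $\ell\ne q$. As $q\ge7$, the simple group $\operatorname{PSL}_2(\F_q)$ is a subquotient neither of $\Gal(K'/K)$ nor of $\GL_2(\Z_\ell)$ for $\ell\ne q$. So it is not a subquotient of $\Gamma_K/\Delta$, and it must be a composition factor of the image of $\Delta$ in $\GL_2(\F_q)$. This image therefore contains $\SL_2(\F_q)$, and $\rho_q(\Delta)\supseteq\SL_2(\Z_q)$ by \cite[IV-23, Lemma 3]{Serre68}, applied to the derived subgroup.

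(2) By (1) we may assume that $x_q=1$ for $q\notin\PP$. A closed subgroup of a product of pro-$\ell$ groups, for distinct primes $\ell$, is the product of its projections. We apply this to $G\cap\prod_{\ell\in\PP}N_\ell$.

(3) The inequality holds because $\det\rho_\infty(\Gamma_K)$ has index at most $d$ in $\Zhat^\times$. By (1) and (2), the kernel of $S\to\overline S$ is $\prod_{\ell\in\PP}V_\ell\times\prod_{q\notin\PP}\SL_2(\Z_q)$, which gives the equality.
\end{proof}

Together with theorem \ref{thm:Groups}(1), this gives an absolute constant $c$ such that
\begin{equation}\label{eq:Square}
I(E/K)\le c^{|\PP|}\,d\,D^2 .
\end{equation}

Suppose that $w$ is a place of $K''$ of multiplicative reduction, with residue characteristic $q$, and let $n$ be the integer attached to $R$ and $w$ in section \ref{sec:Isogeny}. By \eqref{eq:Cyclotomic}, $\chi_q$ takes the value $2^{2e}$ or $3^{2e}$ on the inertia group at $w$. Parts (1) and (3) of lemma \ref{lemma:Tate} therefore give
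\begin{equation}\label{eq:ResidueChar}
n\lesssim H,\qquad\text{and}\qquad D_q\lesssim n_q\ \text{ if }q\in\PP .
\end{equation}

\begin{proposition}\label{prop:Multiplicative}
If $j(E)$ is not integral at some place above $2$ or $3$, then $I(E/K)\lesssim H^2$.
\end{proposition}

\begin{proof}
We can take $w$ as above with $q\le3$. Let $Q\le3^d$ be the norm of the place of $K$ below $w$. The $2m$-th power of a Frobenius element over $K$ lies in $\Gamma_{K''}$, and for $\ell\ne q$ its image under $\chi_\ell$ is $Q^{2m}$. Lemma \ref{lemma:Tate}(3) and \eqref{eq:ResidueChar} give $D\lesssim(Q^{2m}-1)^6n\lesssim H$. We conclude by \eqref{eq:Square}.
\end{proof}

\section{The small primes}\label{sec:Small}

\emph{In this section and the next we assume that $j(E)$ is integral at all the places above $2$ and $3$.} The following lemma is a form of the trace argument of Banwait and Derickx \cite{BD}, which builds on \cite{Momose}.

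\begin{lemma}\label{lemma:Reciprocity}
Let $F$ be a finite extension of $K(E[60])$. Let $\mu:\Gamma_F\to(\Z/\ell^k\Z)^\times$ be a character such that, for every $\sigma$, $\mu(\sigma)$ is a root modulo $\ell^k$ of the characteristic polynomial of $\rho_\ell(\sigma)$. Suppose that $\mu^b\chi_\ell^{-a}$ is unramified at all finite places, for integers $0\le a\le b$ with $2a\ne b$. Then
\[
\ell^k\le\big(2\cdot3^{b[F:\Q]}\big)^{2^{[F:\Q]}}.
\]
\end{lemma}

\begin{proof}
Choose $q\in\{2,3\}$ different from $\ell$, and write $q\mathcal O_F=\prod_v\mathfrak q_v^{e_v}$. This ideal has a totally positive generator, so class field theory gives
\[
\prod_{v\mid q}\mu(\operatorname{Frob}_v)^{be_v}\equiv q^{a[F:\Q]}\pmod{\ell^k}.
\]
The curve $E$ has good reduction at each $v\mid q$. Let $f_v\in\Z[X_v]$ be the characteristic polynomial of Frobenius. The ring $\bigotimes_v\Z[X_v]/(f_v)$ is free of rank at most $2^{[F:\Q]}$ over $\Z$, and $X_v\mapsto\mu(\operatorname{Frob}_v)$ defines a homomorphism from it to $\Z/\ell^k\Z$. The kernel contains $\prod_vX_v^{be_v}-q^{a[F:\Q]}$, and hence also its norm. This norm is a product of differences of complex numbers with the distinct absolute values $q^{b[F:\Q]/2}$ and $q^{a[F:\Q]}$. So it is a nonzero integer of at most the stated size.
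\end{proof}

\begin{proposition}\label{prop:Small}
For every $\ell\in\PP$ we have $[\SL_2(\Z_\ell):V_\ell]\le C(\ell,d,m)\,D_\ell$, where $C(\ell,d,m)$ is effectively computable.
\end{proposition}

\begin{proof}
In this proof `bounded' means effectively bounded in terms of $\ell$ and $d$. Let $F_0=K(E[60\ell])$. For each place $v\mid\ell$ of $\overline K$, let $J_v$ be the image under $\rho_\ell$ of its inertia group over $F_0$. This is a pro-$\ell$ group, so it is also the image of wild inertia. Let $V$ be the intersection of $\SL_2(\Z_\ell)$ with the closed group generated by all the $J_v$.

Wild inertia acts trivially on the other Tate modules, so $s^m\in V_\ell$ for all $s\in V$. By \eqref{eq:Product}, $\Theta(s^m)$ is a unit multiple of $m\Theta(s)$. Thus $\tr(s^m)^2-4$ is a unit multiple of $4m^2(\tr s-2)$. By theorem \ref{thm:Groups}(2), it suffices to prove that any integer $n$ satisfying
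\begin{equation}\label{eq:Parabolic}
\tr s\equiv2\pmod{\ell^n}\qquad\text{for all }s\in V
\end{equation}
is bounded.

\smallskip
\emph{First case: $E$ is supersingular at some $v\mid\ell$.} Put $k=\lfloor n/4\rfloor$, which we may assume positive. We claim that $V$ fixes a point of order $\ell^k$. This is clear if $V$ is trivial modulo $\ell^k$. Otherwise let $i<k$ be the largest integer such that $V$ is trivial modulo $\ell^i$, and put $y_s=\ell^{-i}(s-1)$. We have
\[
\det(s-1)=2-\tr s,\qquad\tr((s-1)(s'-1))=\tr(ss')-\tr s-\tr s'+2 .
\]
So $\tr y_s$, $\det y_s$ and $\tr(y_sy_{s'})$ all vanish modulo $\ell^{2k}$. Some $y_{s'}$ is nonzero modulo $\ell$, and in a suitable basis it is congruent to $E_{12}$ modulo $\ell^{2k}$. The lower-left entry of every $y_s$ then vanishes modulo $\ell^{2k}$, and so does the square of its upper-left entry. Hence $V$ fixes the first basis vector modulo $\ell^k$, as claimed.

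The quotient of $J_v$ by $J_v\cap V$ is $\det J_v\subseteq1+\ell^*\Z_\ell$, which is procyclic. The $J_v$-orbit of our point is therefore its orbit under a single matrix that is trivial modulo $\ell$, and it has at most $\ell^k$ elements. By lemma \ref{lemma:Orbits}(1), $k$ is bounded.

\smallskip
\emph{Second case: $E$ is ordinary or multiplicative at every $v\mid\ell$.} Each $J_v$ has the form $\mat{\chi_\ell}{*}{0}{1}$ in a suitable basis. Choose a bounded $c\ge2$ such that $a=1+\ell^c$ lies in $\det J_v$ for all $v$. We may assume that $k=n-2c\ge2$. Put
\[
\mathcal E_v=\Big\{\frac{g-1}{a-1}\ :\ g\in J_v,\ \det g=a\Big\},\qquad\mathcal E=\bigcup_{v\mid\ell}\mathcal E_v .
\]
The set $\mathcal E$ consists of idempotents of rank one in $\ell^{-c}\M_2(\Z_\ell)$, and it is stable under conjugation by $\rho_\ell(\Gamma_{F_0})$. If $\varepsilon,\varepsilon'\in\mathcal E$ come from $g,g'$, then $gg'^{-1}\in V$ and
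\[
\tr(gg'^{-1})-2=a^{-1}(a-1)^2\,(1-\tr(\varepsilon\varepsilon')).
\]
So \eqref{eq:Parabolic} gives
\begin{equation}\label{eq:Idempotents}
\tr(\varepsilon\varepsilon')\equiv1\pmod{\ell^k}\qquad\text{for all }\varepsilon,\varepsilon'\in\mathcal E .
\end{equation}

Fix $\varepsilon_0\in\mathcal E$. We write matrices in a basis of $\varepsilon_0T_\ell(E)\oplus(1-\varepsilon_0)T_\ell(E)$ in which $\varepsilon_0=E_{11}$. Let $F=F_0(E[\ell^{c+1}])$, a field of bounded degree. The elements $g=(g_{ij})$ of $\rho_\ell(\Gamma_F)$ are integral and trivial modulo $\ell$ in this basis. Applying \eqref{eq:Idempotents} to $\varepsilon_0$ and $g\varepsilon_0g^{-1}$ gives $g_{12}g_{21}\equiv0\pmod{\ell^k}$. The same congruence for a product $gg'$ shows that the numbers
\[
g_{11}g'_{11}\cdot g_{21}g'_{12}\qquad\text{and}\qquad g_{22}g'_{22}\cdot g_{12}g'_{21}
\]
have sum divisible by $\ell^k$. Their product is divisible by $\ell^{2k}$, so each of them is divisible by $\ell^k$. Therefore $\mu(g)=g_{22}\bmod\ell^k$ is a character of $\Gamma_F$, and $\mu(g)$ is a root modulo $\ell^k$ of the characteristic polynomial of $g$.

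We claim that $\mu$ is unramified above $\ell$. By \eqref{eq:Idempotents}, the lower-right entry of every element of $\mathcal E$ vanishes modulo $\ell^k$. So it suffices to show that $g-1$ lies in the $\Z_\ell$-span of $\mathcal E_v$ for all $g\in J_v$ with $\det g\in a^{\Z_\ell}$. Write $g=g_1^tu$ with $g_1,u\in J_v$, $\det g_1=a$, $\det u=1$ and $t\in\Z_\ell$. The triangular form of $J_v$ gives
\[
u-1=ug_1-g_1,\qquad g-1=a^t(u-1)+(a^t-1)\,\frac{g_1-1}{a-1},
\]
which proves the claim.

At the other finite places inertia is unipotent, so $(\mu-1)^2\equiv0\pmod{\ell^k}$ on it. Thus $\mu$ modulo $\ell^{\lfloor k/2\rfloor}$ is unramified at all finite places, and lemma \ref{lemma:Reciprocity} shows that $k$ is bounded.
\end{proof}

\section{The large primes}\label{sec:Large}

Fix an effective $\ell_0=\ell_0(d,m)$ that exceeds both $2e^3$ and the bound of lemma \ref{lemma:Reciprocity} for $b=e$ and $[F:\Q]\le|\GL_2(\Z/60\Z)|\,m^3d$. We call $\ell$ \emph{large} if $\ell\in\PP$ and $\ell>\ell_0$. The places of $K'$ above a large prime $\ell$ have ramification index at most $e<\ell-1$.

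Let $\ell$ be large and suppose that $E[\ell]$ is reducible over $K'$, with diagonal characters $\lambda_1,\lambda_2$. Let $v\mid\ell$ be a place of $K'$, with ramification index $e_v$ and fundamental character $\theta:I_v\to\F_\ell^\times$. Modulo $\ell$ we have $\chi_\ell=\theta^{e_v}$, and $\lambda_1=\theta^a$ for some $0\le a\le e_v$. This follows from \cite[Corollaire 3.4.4]{Raynaud} if the reduction is good, and from Tate's uniformization otherwise. Hence
\begin{equation}\label{eq:Signature}
\lambda_1^e=\chi_\ell^{a_v}\quad\text{on }I_v,\qquad\text{for an integer }0\le a_v\le e .
\end{equation}
The integer $a_v$ is unique, since $\chi_\ell$ modulo $\ell$ has order greater than $e$ on $I_v$. If $v$ is ordinary or multiplicative, then $a_v\in\{0,e\}$.

\begin{definition}
A large prime $\ell$ is \textbf{balanced} if $E[\ell]$ is reducible over $K'$ and $a_v=e/2$ for all $v\mid\ell$.
\end{definition}

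\begin{proposition}\label{prop:Unbalanced}
Let $\ell$ be large and not balanced. Then $[\SL_2(\Z_\ell):V_\ell]\ll\ell D_\ell$. Moreover, the subgroup of $G$ generated by the inertia groups above $\ell$ contains an element $x\in S$ such that $x_q\in N_q$ for all $q\in\PP\setminus\{\ell\}$, and such that the image of $x_\ell$ in $G_\ell/N_\ell$ has order at least $(\ell-1)/e^2$.
\end{proposition}

\begin{proof}
The conditions $x_q\in N_q$ and $\det x_q=1$ for $q\ne\ell$ are automatic, since inertia above $\ell$ acts unipotently on $T_q(E)$. Note also that the existence of $x$ implies that $\psi_\ell$ has order greater than $2$, so that $G_\ell^+=G_\ell$.

\smallskip
\emph{First case: $E[\ell]$ is irreducible over $K'$.} The image modulo $\ell$ lies in a nonsplit Cartan subgroup, so no element has two distinct eigenvalues in $\F_\ell$. By \eqref{eq:Cyclotomic}, every $v\mid\ell$ is supersingular. By lemma \ref{lemma:Orbits}, the image of $I_v$ modulo $\ell$ is cyclic of order at least $(\ell^2-1)/e$. The kernel of the determinant on it has order at least $(\ell+1)/e$. Lift a generator of this kernel to $I_v$, and let $x$ be the image of the prime-to-$\ell$ part of the lift. Then $\det x_\ell=1$, so $x$ is as required.

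Now let $t\in\rho_\ell(I_v)$ generate the image of $I_v$ modulo $\ell$, and let $s$ be given by corollary \ref{cor:Nonsplit}. It comes from wild inertia, so $s\in V_\ell$. As $\tr(\Theta(t)s)\equiv2\ell\,\Theta(t)^2\pmod{\ell^2}$, theorem \ref{thm:Groups}(3) applies.

\smallskip
\emph{Second case: $E[\ell]$ is reducible over $K'$.} We first show that the $a_v$ are not all equal. Let $F$ be the compositum of $K(E[60])$ and $K'\cap K(E[\ell])$. The Galois group of $K'\cap K(E[\ell])$ over $K_\ell$ is a subquotient of a Borel or Cartan subgroup, and it is killed by $m$, which is prime to $\ell$. So it has order at most $m^2$, and $[F:K]\le|\GL_2(\Z/60\Z)|\,m^3$. The groups $\Gamma_F$ and $\Gamma_{K'}$ have the same image modulo $\ell$, so $\lambda_1$ extends to $\Gamma_F$. The proof of \eqref{eq:Signature} works over $F$, and by uniqueness it gives the same integers. If they were all equal to $a\ne e/2$, then $\lambda_1^e\chi_\ell^{-a}$ would be unramified at all finite places of $F$. This contradicts lemma \ref{lemma:Reciprocity}, as $\ell>\ell_0$.

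Choose $v,v'$ with $a_v\ne a_{v'}$, and let $u$ be a topological generator of $\Z_\ell^\times$. By \eqref{eq:Cyclotomic} there are $\sigma\in I_v$ and $\sigma'\in I_{v'}$ with $\chi_\ell(\sigma)=\chi_\ell(\sigma')=u^e$. Put $x=\rho_\infty(\sigma\sigma'^{-1})\in S$. Then $\lambda_1(x)^e=u^{e(a_v-a_{v'})}$ has order at least $(\ell-1)/e^2$ in $\F_\ell^\times$, as required.

The matrix $x_\ell$ has distinct eigenvalues in $\F_\ell$. In a basis that diagonalizes it we therefore have
\[
R_\ell=\begin{pmatrix}\Z_\ell&\ell^i\Z_\ell\\ \ell^j\Z_\ell&\Z_\ell\end{pmatrix},\qquad D_\ell=\ell^{i+j}.
\]
If $i+j=1$ we conclude by theorem \ref{thm:Groups}(1). Suppose that $i+j\ge2$. Rescaling a basis vector gives a curve $K'$-isogenous to $E$ whose $\ell$-torsion is a sum of two characters. By lemma \ref{lemma:Orbits}(2), no place above $\ell$ is supersingular. So $\{a_v,a_{v'}\}=\{0,e\}$, and $\rho_\ell(\sigma)$ and $\rho_\ell(\sigma')$ have eigenvalues $1$ and $u^e$, which are distinct modulo $\ell$.

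The diagonal entries modulo $\ell^2$ are characters of $G_\ell$ that lift $\lambda_1$ and $\lambda_2$, and their values are roots of the characteristic polynomial. The lift of $\lambda_1$ therefore takes the value $1$ on one of $\sigma,\sigma'$ and the value $u^e$ on the other. So the diagonal entries of $x_\ell$ are $u^{\pm e}$ modulo $\ell^2$. By proposition \ref{prop:Product}(2), $s=x_\ell^{\ell-1}$ lies in $V_\ell$. The difference of its diagonal entries has valuation exactly $1$, so theorem \ref{thm:Groups}(3) applies with $t=x_\ell$.
\end{proof}

\noindent\textbf{Notation.} Let $h_K$ be the class number of $K$, and put $m_K=2\cdot120^2\cdot d!\cdot h_K$.

\begin{proposition}\label{prop:Balanced}
Let $\ell$ be balanced.
\begin{enumerate}[leftmargin=*]
\item The curve $E$ is supersingular at all the places of $K'$ above $\ell$, and $E[\ell]$ is reducible over $K$. We can thus choose a basis in which $\rho_\ell(\Gamma_K)\subseteq\Iw^\times$.
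\item There is $s\in V_\ell$ such that both leading coordinates of $s-1$ are nonzero, and $[\SL_2(\Z_\ell):V_\ell]\ll\ell D_\ell$.
\item The character $\psi_\ell^e$ is unramified at all finite places of $K'$, and $\psi_\ell^{m_K}=1$ on $\Gamma_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The places above $\ell$ are supersingular because $a_v\notin\{0,e\}$. By lemma \ref{lemma:Orbits}(2), the image of $\Gamma_K$ modulo $\ell$ has order divisible by $\ell$. It does not contain $\SL_2(\F_\ell)$, so it lies in a Borel subgroup.

(2) This follows from lemma \ref{lemma:Reducible}(2) and theorem \ref{thm:Groups}(2).

(3) Put $e_0=120\cdot d!$, a divisor of $e$. Formula \eqref{eq:Signature} holds over $K(E[60])$ with $e_0$ in place of $e$, and by uniqueness the exponents are all $e_0/2$. So $\psi_\ell^{e_0}=(\lambda_1^2\chi_\ell^{-1})^{e_0}$ is unramified at all finite places of $K(E[60])$, and hence of $K'$. It follows that $\psi_\ell^{240e_0}$ is unramified at all places of $K$, including the infinite ones. Its order therefore divides $h_K$.
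\end{proof}

\section{The adelic index and some consequences}\label{sec:Finale}

We now prove the three parts of theorem \ref{thm:Main}, starting with the last.

\subsection{Fields of arbitrary degree}
Take $m=120$. Then $B(K'')\le c^{|\PP|}\,dH\log(dH)$ for an absolute constant $c$. Theorem \ref{thm:Main}(3) follows from \eqref{eq:Square}, proposition \ref{prop:Order}, and the bound on $|\PP|$ in proposition \ref{prop:Size}. \qed

\subsection{Fields of fixed degree}
Again take $m=120$. By proposition \ref{prop:Multiplicative} we may assume that $j(E)$ is integral above $2$ and $3$. Let $\Psi$ be the product of the balanced primes, and consider the character
\[
\psi=(\psi_\ell)_{\ell\mid\Psi}:G\to\prod_{\ell\mid\Psi}\F_\ell^\times .
\]
The elements $x$ of proposition \ref{prop:Unbalanced} generate a subgroup of $\overline S$ on which $\psi$ is trivial. Its order is at least $\prod(\ell-1)/e^2$, the product being over the large primes that are not balanced. Propositions \ref{prop:Product}, \ref{prop:Small}, \ref{prop:Unbalanced} and \ref{prop:Balanced} therefore give
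\begin{equation}\label{eq:WithPsi}
I(E/K)\lesssim D\cdot\frac{\Psi}{|\psi(S)|}.
\end{equation}
If $E$ has no $K$-rational isogeny of prime degree larger than $\ell_0$, then $\Psi=1$ and $I(E/K)\lesssim H^2$.

In general, put $k=|\psi(G)|$, and let $U$ be the closed subgroup of $G$ generated by the inertia groups at all finite places. By \eqref{eq:Cyclotomic} we have $\det U\supseteq(\Zhat^\times)^e$, so $g^e\in SU$ for every $g\in G$. Since $\psi^e$ is trivial on $U$, the group $\psi(G)/\psi(S)$ is killed by $e^2$. It is generated by at most $|\PP|$ elements, so $k\lesssim|\psi(S)|$.

Let $F/K'$ be the extension cut out by $\psi$. Its degree is $k\le\Psi\le D\lesssim H^2$, so $B(F)\lesssim kH$. The ring with components $\Z_\ell+\Rad$ at the balanced primes and $\M_2(\Z_\ell)$ elsewhere is an $F$-order of index $\Psi^2$. By proposition \ref{prop:Order} we get $\Psi\lesssim kH$. Now \eqref{eq:WithPsi} gives $I(E/K)\lesssim DH\lesssim H^3$, which proves theorem \ref{thm:Main}(2). \qed

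\subsection{A fixed field}
Take $m=m_K$, and increase $\ell_0$ so that it exceeds all the primes that ramify in $K$. The constants implied by $\lesssim$ now depend on $K$. We must show that $I(E/K)\lesssim H^2$, and by proposition \ref{prop:Multiplicative} we may again assume that $j(E)$ is integral above $2$ and $3$.

Let $\ell$ be balanced. By proposition \ref{prop:Balanced}(3) and the definition of $K_\ell$, the character $\psi_\ell$ is trivial on $G_\ell$. So every element of $G_\ell$ is a scalar multiple of an element of $N_\ell$, and
\[
R_\ell=\langle G_\ell\rangle=\langle N_\ell\rangle\subseteq\Z_\ell+\Rad .
\]
On the other hand, $\psi_\ell$ is not trivial on $\Gamma_K$. Otherwise $\chi_\ell$ modulo $\ell$ would equal $\lambda_1^2$, whereas it maps onto $\F_\ell^\times$ because $\ell$ is unramified in $K$.

\subsubsection{The case when $j(E)$ is an algebraic integer}
Here $E$ has good reduction everywhere over $K'$. For each prime $q$, the closed subgroup $U_q$ of $G$ generated by the inertia groups above $q$ is therefore contained in the factor $\GL_2(\Z_q)$. Put $A_q=G_q/N_q$ for $q\in\PP$ and $A_q=\det G_q$ for $q\notin\PP$.

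Let $\ell$ be balanced. We check that for every $q\ne\ell$ the image of $U_q$ in the abelian group $A_q$ has finite index prime to $\ell$.
\begin{itemize}[leftmargin=*]
\item If $q\notin\PP$, this follows from \eqref{eq:Cyclotomic}, as $\ell\nmid e$.
\item If $q\in\PP$ is not large, the prime factors of $|A_q|$ divide $q^2-1$, so they are smaller than $\ell$.
\item If $q$ is large, the image of $U_q$ in $\det A_q\subseteq\F_q^\times$ has index at most $e$. The kernel of the determinant on $A_q$ has order at most $2$ if $q$ is balanced. Otherwise it has order at most $q+1$, and by proposition \ref{prop:Unbalanced} at least $(q-1)/e^2$ of its elements come from $U_q$. In both cases the index is at most $2e^3<\ell$.
\end{itemize}

Now lift any element of $N_\ell$ to an element $x\in G$ that topologically generates a pro-$\ell$ group. For each $q\ne\ell$ there is $y_q\in U_q$ with the same image in $A_q$ as $x_q$. The element $x\prod_{q\ne\ell}y_q^{-1}$ of $G$ satisfies the hypotheses of proposition \ref{prop:Product}(2), so $x_\ell\in G$. This shows that $N_\ell\subseteq G$, and hence $V_\ell=N_\ell\cap\SL_2(\Z_\ell)$.

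By lemma \ref{lemma:Reducible}(1) we have $N_\ell=g_0^{\Z_\ell}V_\ell$ with $g_0\in1+\ell R_\ell$. Nakayama's lemma gives $R_\ell=\langle V_\ell\rangle=\Z_\ell\oplus L(V_\ell)$, so $[\SL_2(\Z_\ell):V_\ell]\le D_\ell$ by lemma \ref{lemma:Volume}. Using this in place of proposition \ref{prop:Balanced}(2) removes the factor $\Psi$ from \eqref{eq:WithPsi}. Thus $I(E/K)\lesssim D\lesssim H^2$.

\subsubsection{The case when $j(E)$ is not an algebraic integer}
Fix a place $w$ of $K''$ of multiplicative reduction, with residue characteristic $q$. Let $n$ and $\nu$ be attached to $R$ and $w$ as in section \ref{sec:Isogeny}. By proposition \ref{prop:Balanced}(1), $q$ is not balanced. Let $S^{(q)}$ be the projection of $S$ to $\prod_{\ell\ne q}\SL_2(\Z_\ell)$, and put $\widetilde V_\ell=S^{(q)}\cap N_\ell\supseteq V_\ell$ for $\ell\in\PP\setminus\{q\}$.

\begin{lemma}\label{lemma:BalancedTate}
If $\ell$ is balanced, then $[\SL_2(\Z_\ell):\widetilde V_\ell]\le n_\ell^2$.
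\end{lemma}

\begin{proof}
Let $i$ be the largest integer such that $\nu\in\ell^i\Iw$. Since $\nu$ is nilpotent, it lies in $\Rad^{2i+1}$ and exactly one of its leading coordinates is nonzero. We have
\[
n\Z_\ell=\tr(\nu R_\ell)\subseteq\tr(\nu\Rad)\subseteq\ell^{i+1}\Z_\ell ,
\]
so $n_\ell\ge\ell^{i+1}$.

Choose $\sigma$ in the inertia group at $w$ with $\rho_\ell(\sigma)=1+\nu$. Replacing $\sigma$ by its $\ell$-part, we may assume that $\rho_p(\sigma)=1$ for $p\ne\ell,q$. Choose $\sigma'\in\Gamma_K$ with $\psi_\ell(\sigma')\ne1$, and put $g=\rho_\ell(\sigma')$. As $K'/K$ is Galois, the commutator $\sigma'\sigma\sigma'^{-1}\sigma^{-1}$ lies in $\Gamma_{K'}$. Its image is an element of $S$ whose components away from $\ell$ and $q$ are trivial. Hence its $\ell$-component $\kappa$ lies in $\widetilde V_\ell$, and
\[
\kappa-1\equiv g\nu g^{-1}-\nu\pmod{\Rad^{2i+2}}.
\]
Conjugation by $g$ multiplies the two leading coordinates by $\psi_\ell(\sigma')^{\pm1}\ne1$. So exactly one of the leading coordinates $(b,c)$ of $\kappa-1\in\Rad^{2i+1}$ is nonzero.

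Let $s\in V_\ell$ be as in proposition \ref{prop:Balanced}(2), and let $(b_0,c_0)$ be the leading coordinates of $s-1$. Then
\[
[s,\kappa]\equiv\ell^{i+1}(b_0c-bc_0)\begin{pmatrix}1&0\\0&-1\end{pmatrix}\pmod{\ell^{i+1}\Rad},
\]
with $b_0c-bc_0\ne0$ in $\F_\ell$. By \eqref{eq:TwoGenerators}, the ring $\langle\widetilde V_\ell\rangle=\Z_\ell\oplus L(\widetilde V_\ell)$ has index at most $\ell^{2i+2}\le n_\ell^2$ in $\M_2(\Z_\ell)$. We conclude by lemma \ref{lemma:Volume}.
\end{proof}

We now write
\[
[\SL_2(\Zhat):S]=\Big[\prod_{\ell\ne q}\SL_2(\Z_\ell):S^{(q)}\Big]\cdot\big[\SL_2(\Z_q):S\cap\SL_2(\Z_q)\big].
\]
The second factor is $1$ if $q\notin\PP$. If $q\in\PP$, it is $\ll D_q^2\lesssim n_q^2$ by theorem \ref{thm:Groups}(1) and \eqref{eq:ResidueChar}.

As in proposition \ref{prop:Product}, the first factor is the product of the indices $[\SL_2(\Z_\ell):\widetilde V_\ell]$ for $\ell\in\PP\setminus\{q\}$, divided by the order of the image of $S^{(q)}$ in $\prod_{\ell\in\PP\setminus\{q\}}G_\ell/N_\ell$. A balanced prime contributes at most $n_\ell^2$, by lemma \ref{lemma:BalancedTate}. By propositions \ref{prop:Small} and \ref{prop:Unbalanced}, every other prime contributes at most a constant times $D_\ell$; for a large prime the extra factor $\ell$ is cancelled, up to a constant, by the order of the element $x$. Since $D_\ell\le n_\ell^2$ by lemma \ref{lemma:Tate}(2), we obtain
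\[
I(E/K)\lesssim\prod_\ell n_\ell^2=n^2\lesssim H^2 .
\]
This completes the proof of theorem \ref{thm:Main}. \qed

\begin{remark}\label{rmk:Obstruction}
The proof shows that $\gamma_1$ depends only on the degree, the class number and the ramified primes of $K$. When $K$ varies, the character $\psi_\ell$ of a balanced prime is essentially a character of the class group, and we have no control over its order. Our estimates allow a balanced prime $\ell$ of size about $H^2$ for which $\psi_\ell$ has order about $H$. Such a prime would contribute about $H^3$ to the index, so any improvement of the exponent in theorem \ref{thm:Main}(2) has to exclude it.
\end{remark}

\subsection{The degree of a torsion point}

\begin{proof}[Proof of corollary \ref{cor:Torsion}]
We argue as in \cite[\S9]{Lombardo}. The group $\GL_2(\Zhat)$ acts transitively on the points of order $N$, and there are $N^2\prod_{p\mid N}(1-p^{-2})\ge N^2/\zeta(2)$ of them. Every orbit of a subgroup of index $I(E/K)$ therefore has at least $N^2/(\zeta(2)I(E/K))$ elements. The orbit of $x$ under $\Gamma_K$ has $[K(x):K]$ elements, so the corollary follows from theorem \ref{thm:Main}(1).
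\end{proof}

\end{document}
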